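\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\gon}{gon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Qbar}{{\overline{\Q}}}
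\newcommand{\Xbar}{{\overline{X}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Full level covers and Brauer groups of \\ K3 surfaces of high Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $\ell$ and a lattice $L$ of rank $19$. We give a short proof that the $\ell$-primary part of the transcendental Brauer group is uniformly bounded among $L$-polarized K3 surfaces over number fields of bounded degree. This is a theorem of Cadoret--Charles, reproved by Bragg--Brakkee--V\'arilly-Alvarado. The surfaces in question are parametrized by a curve. A Brauer class of order $\ell^m$ gives a point of degree $O(\ell^m)$ on its cover of full level $\ell^m$, while the inequalities of Castelnuovo--Severi and Hurwitz show that this cover has gonality at least a constant times $\ell^{3m/2}$. The proof needs no uniform open image theorem, no spectral gap, no moduli of twisted K3 surfaces, and no theory of complex multiplication.
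\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Uniform bounds for Brauer groups}

Skorobogatov and Zarhin \cite{SZ} proved that the Brauer group of a K3 surface $X$ over a number field is finite modulo constant classes. V\'arilly-Alvarado \cite{VA} conjectured that the order of this quotient is bounded in terms of the degree of the field and the lattice $\Pic(\Xbar)$. We consider the $\ell$-primary form of the conjecture for surfaces whose geometric Picard lattice contains a fixed lattice of rank $19$. Write $\Br_1(X)$ for the kernel of $\Br(X)\to\Br(\Xbar)$. Our aim is a short proof of the following result, which is \cite[Theorem~1.10]{BBV}.

\begin{theorem}\label{thm:main}
Let $L$ be an even lattice of signature $(1,18)$, let $\ell$ be a prime, and let $d\geq 1$. There is a constant $B=B(d,\ell,L)$ with the following property. Suppose that $X$ is a K3 surface over a number field $k$ of degree at most $d$, and that some primitive embedding $L\hookrightarrow\Pic(\Xbar)$ has an ample class in its image. Then
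\[
    \#\frac{\Br(X)}{\Br_1(X)}\{\ell^\infty\}\ \leq\ \#\Br(\Xbar)^{\Gal(\overline{k}/k)}\{\ell^\infty\}\ <\ B.
\]
\end{theorem}

\subsection{Earlier proofs}

V\'arilly-Alvarado and Viray \cite{VAV} treated the Picard lattices of Kummer surfaces of products of isogenous non-CM elliptic curves. They combined Abramovich's gonality bound for modular curves \cite{Abr} with the theorem of Faltings and Frey on points of bounded degree. For arbitrary $L$ we know of two proofs.
\begin{enumerate}
    \item Cadoret and Charles \cite{CC} prove a more general theorem, valid for all one-parameter families of varieties satisfying the Tate conjecture for divisors. Their deduction is brief, but it starts from the uniform open image theorem of Cadoret and Tamagawa \cite{CT}, which carries the main difficulty: the growth of gonality in towers of covers that need not be Galois over the base.
    \smallskip
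    \item Bragg, Brakkee, and V\'arilly-Alvarado \cite{BBV} construct moduli spaces of lattice-polarized K3 surfaces with a Brauer class and identify their complex points by the global Torelli theorem. They show that the index of the relevant arithmetic groups grows, using Hensel lifting, spinor norms, and strong approximation. They then apply the spectral gap for congruence groups and \cite{Abr}. Surfaces of Picard rank $20$, and forms of finitely many exceptional surfaces, are handled by two theorems of Orr and Skorobogatov \cite{OS}.
\end{enumerate}
For the parallel problem of $\ell$-primary torsion on abelian schemes over curves, Ji, Song, and Xie \cite{JSX} have recently given a new proof based on Betti foliations and arithmetic equidistribution.

\subsection{From Brauer classes to full level structures}

A curve parametrizing K3 surfaces with one Brauer class is in general not a Galois cover of the curve parametrizing the surfaces, which makes its gonality hard to estimate directly. We work instead with the cover of full level, which is Galois, and we let the degree of the points grow with the level.

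The surfaces in Theorem~\ref{thm:main} occur in a family over a base $S$ of dimension at most $1$. Their $\ell^m$-torsion Brauer classes come from $V/\ell^mV$, where $V=\rH^2/L$ is a lattice of rank $3$. Let $Z_m\to S$ be the cover that parametrizes bases of $V/\ell^mV$. The stabilizer of a vector in $\rO(V)$ has dimension $1$, so a Galois-invariant class of order $\ell^m$ gives a point of $Z_m$ of degree $O(\ell^m)$. The group $\rO(V)$ itself has dimension $3$, so each curve in $Z_{m,\C}$ has a group of about $\ell^{3m}$ automorphisms. This alone forces its gonality to be large.

\begin{theorem}[$=$ Theorem~\ref{thm:gonality}]
Let $V$ be a lattice of rank $3$ and let $\Gamma\subset\rO(V)$ be a subgroup containing a nonabelian free group. There is a $c>0$ such that, for all $m\geq1$, every complex curve on which the image of $\Gamma$ in $\GL(V/\ell^mV)$ acts faithfully has gonality at least $c\,\ell^{3m/2}$.
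\end{theorem}

Since $3/2>1$, the theorem of Faltings and Frey shows that for large $m$ only finitely many points of $S$ can carry such a class over a field of bounded degree. The theorem of Skorobogatov and Zarhin bounds the Brauer groups at these points.

These two theorems, stated below as Theorems~\ref{thm:frey} and~\ref{thm:SZ}, are our only deep arithmetic inputs. Each concerns a single variety. Both earlier proofs also rest on the first, and on at least the $\ell$-primary part of the second. Everything else that we quote is textbook material, and we use no result of \cite{BBV}, \cite{CC}, or \cite{CT}.

The same estimates recover the growth of gonality for the modular curves of \cite[\S6]{BBV}, with the rate $\ell^{m/2}$ (Corollary~\ref{cor:modular}). We do not revisit the results of \cite{BBV} on integral moduli stacks, which Theorem~\ref{thm:main} does not require.

\subsection{Sources of the ideas}

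The plan of combining gonality with the Faltings--Frey theorem is that of \cite{Frey,CT,VAV,BBV}. Points whose degree grows with the level also occur in work of Ellenberg, Hall, and Kowalski \cite{EHK}. Lemma~\ref{lem:h} amounts to choosing one vector in a very small ample cone of \cite[\S3]{BBV}, a notion adapted from Alexeev and Engel \cite{AE}. We parametrize lattice polarizations inside a power of the Picard scheme, as in \cite[\S2]{BBV}.

The iterated Castelnuovo--Severi inequality in Lemma~\ref{lem:automorphisms} is due to Nguyen and Saito \cite{NS}, and we follow Poonen's version \cite[\S2]{Poonen}. Tamagawa \cite{Tam}, Cadoret and Tamagawa \cite{CT}, and Cadoret \cite{Cad} already study the gonality of Galois covers through equivariant quotients, treating quotients of genus at most $1$ separately. The treatment of the exceptional points in \S\ref{ss:proof} is taken from \cite{CC}. Our contribution is the comparison of the exponents $1$ and $3/2$ at full level, which makes these elementary tools sufficient.

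\subsection{Notation}

Number fields are subfields of $\Qbar\subset\C$. We put $G_k=\Gal(\Qbar/k)$, and $\Xbar=X_{\Qbar}$ for a variety $X$ over $k$. The $\ell$-primary torsion of an abelian group $A$ is $A\{\ell^\infty\}$. A \emph{complex curve} is a smooth connected algebraic curve over $\C$. Its gonality $\gon$ is the least degree of a nonconstant rational function on it.

Lattices are integral and nondegenerate, and embeddings of lattices are isometric. For a lattice $V$ and a ring $R$ we write $V_R=V\otimes R$. If $H$ is a subgroup of $\rO(V_{\Z_\ell})$, then $H_m$ denotes its image in $\GL(V/\ell^mV)$. The prime $\ell$ and the lattice $L$ of Theorem~\ref{thm:main} are fixed throughout.

\section{A Family of Lattice-Polarized K3 Surfaces}

In this section, we place the surfaces of Theorem~\ref{thm:main} in one family over a base of dimension at most $1$, and we show that the family has large monodromy.

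\begin{definition}[Admissible surfaces]
A K3 surface $X$ over a number field is \emph{admissible} if some primitive embedding $L\hookrightarrow\Pic(\Xbar)$ has an ample class in its image.
\end{definition}

\subsection{A common polarization}

\begin{lemma}\label{lem:h}
There is a primitive vector $h\in L$ with $h^2>0$ such that every admissible $X$ has a primitive embedding $j\colon L\hookrightarrow\Pic(\Xbar)$ with $j(h)$ ample.
\end{lemma}

\begin{proof}
Let $R=\{x\in L^\vee\mid x\neq0,\ x^2\geq-2\}$. Fix a norm on $L_\R$ and a closed ball $\Omega$ on which $y^2>0$. For $y\in\Omega$ the space $y^\perp$ is negative definite. By compactness there is an $\epsilon>0$ such that $x^2\leq-\epsilon\|x\|^2$ whenever $x^\perp$ meets $\Omega$. Hence $x^\perp$ meets $\Omega$ for only finitely many $x\in R$. Choose a rational point of $\Omega$ outside these hyperplanes, and let $h$ be the primitive vector on its ray. Then $h.x\neq0$ for all $x\in R$.

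Now suppose that $L\subset\Pic(\Xbar)$ is primitive and contains an ample class. Let $\delta\in\Pic(\Xbar)$ satisfy $\delta^2=-2$, and let $x\in L^\vee$ be its orthogonal projection to $L_\Q$. The complement of $L$ in $\Pic(\Xbar)$ is negative definite, so $x^2\geq-2$. By Riemann--Roch one of $\pm\delta$ is effective, so $\delta$ is not orthogonal to the ample class, and $x\neq0$. Thus $h.\delta=h.x\neq0$.

A class of positive square that is orthogonal to no $(-2)$-class can be moved into the ample cone by a sign and a product of reflections \cite[Chapter~8, \S2]{Huy}. Composing the inclusion of $L$ with this isometry gives $j$.
\end{proof}

\subsection{The parameter space}

For a family $\cX\to S$ over a $\Q$-scheme and a point $s\in S(\C)$, we write $\Q(s)\subset\C$ for the residue field of $s$ and $\cX_s$ for the fiber over $\Q(s)$.

\begin{proposition}\label{prop:family}
There exist an integer $N$, a smooth separated $\Q$-scheme $S$ of finite type, a smooth projective family of K3 surfaces $f\colon\cX\to S$, and a homomorphism $j\colon L\to\Pic_{\cX/S}(S)$ that is a primitive embedding on each geometric fiber, with the following properties.
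\begin{enumerate}
    \item\label{item:curve} Every connected component of $S_\C$ is a point, or a curve on which the period map is nonconstant.
    \item\label{item:points} For every admissible $X$ over $k$ there are an extension $K/k$ of degree at most $N$ and a point $s\in S(K)$ such that $X_K\simeq\cX_{s,K}$ and $G_K$ acts trivially on $\Pic(\Xbar)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $h$ as in Lemma~\ref{lem:h}. Primitively polarized K3 surfaces of degree $h^2$ form a smooth separated Deligne--Mumford stack $\cM$ of finite type over $\Q$; see \cite[\S4.3]{Rizov} or \cite[Chapter~5]{Huy}. Here a polarization is a section of the relative Picard functor. Choose an \'etale surjection $U\to\cM$ from an affine scheme, and let $(\cY,\lambda)$ be the polarized family over $U$. After refining $U$, we may assume that $\lambda$ comes from a line bundle, so that $\cY\to U$ is projective. The part of $\Pic_{\cY/U}$ with a given Hilbert polynomial is then a quasi-projective $U$-scheme \cite[\S8.2, Theorem~5]{BLR}. Its fibers are finite, because the Picard scheme of a K3 surface is discrete.

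Consider pairs $(u,j)$, where $u$ is a geometric point of $U$ and $j\colon L\hookrightarrow\Pic(\cY_u)$ is an embedding with $j(h)=\lambda_u$. Such a $j$ is determined by its values on a basis $b_1,\dots,b_{19}$ of $L$, and $j(b_i)$ has the fixed Hilbert polynomial $2+\frac12(b_i+th)^2$. The pairs are therefore the geometric points of a reduced closed subscheme $P$ of a fiber product of $19$ of the schemes above. In particular, $P\to U$ is of finite type with finite fibers.

On $P(\C)$, the embedding $j$ is primitive if and only if its image is primitive in $\rH^2(\cY_u(\C),\Z(1))$. This condition is locally constant, and primitivity is invariant under $\Aut(\C)$. It thus singles out a union of connected components of $P$. Stratify this union into finitely many smooth locally closed subschemes. Let $S$ be their disjoint union, and let $\cX$ be the pullback of $\cY$.

\smallskip
\noindent\eqref{item:curve}: Since $U\to\cM$ is \'etale, the Kodaira--Spencer map of $\cY$ is everywhere injective. By the local Torelli theorem \cite[Chapter~6, \S2]{Huy}, the period map of $U(\C)$ is locally injective. So the period map of $S(\C)$ locally has finite fibers. It takes values in the conic $x^2=0$ in the plane $\PP(j(L)^\perp_\C)$, and the claim follows.

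\smallskip
\noindent\eqref{item:points}: Choose $j\colon L\hookrightarrow\Pic(\Xbar)$ as in Lemma~\ref{lem:h}. The group $G_k$ acts on $\Pic(\Xbar)$ through a finite subgroup of $\GL_{20}(\Z)$, which injects into $\GL_{20}(\F_3)$ by Minkowski's lemma. Hence the action is trivial over an extension $k'/k$ of degree at most $\#\GL_{20}(\F_3)$, and $(X_{k'},j(h))$ is a $k'$-point of $\cM$.

The geometric fibers of $U\to\cM$ are fibers of the \'etale morphism of finite type $U\times_\cM U\to U$, so their size is bounded by a constant $N_0$. Our point therefore lifts to $U(K)$ for some $K$ with $[K:k']\leq N_0$. Since $j$ is defined over $K$, we obtain a point of $S(K)$. Take $N=N_0\cdot\#\GL_{20}(\F_3)$.
\end{proof}

\subsection{Monodromy}

Fix a family as in Proposition~\ref{prop:family}. For $s\in S(\C)$ put
\[
    V_s:=\rH^2(\cX_s(\C),\Z(1))/j(L).
\]
This group is free of rank $3$, and orthogonal projection identifies $V_{s,\Q}$ with $j(L)^\perp_\Q$. Multiplying the resulting form by $|\disc L|$ makes $V_s$ a lattice of signature $(2,1)$. These lattices form a local system on $S(\C)$, so they fall into finitely many isometry classes. If $s\in S(\Qbar)$, then
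\[
    V_{s,\Z_\ell}=\rH^2_{\mathrm{\acute et}}(\cX_{s,\Qbar},\Z_\ell(1))/j(L)_{\Z_\ell}.
\]
The group $G_{\Q(s)}$ acts on this module by isometries, because it preserves the cup product and fixes $j(L)$.

\begin{lemma}\label{lem:monodromy}
Let $C$ be a one-dimensional component of $S_\C$ and let $s\in C(\C)$. The image $\Gamma$ of $\pi_1(C(\C),s)$ in $\rO(V_s)$ contains a nonabelian free group.
\end{lemma}

\begin{proof}
The period domain
\[
    \cD(V_s)=\{[x]\in\PP(V_{s,\C})\mid x^2=0,\ x.\overline{x}>0\}
\]
consists of two copies of the upper half plane $\cH$. The identity component of $\rO(V_{s,\R})$ is $\PSL_2(\R)$, acting on each copy in the usual way. Its intersection $\Gamma^+$ with $\Gamma$ is discrete and has finite index in $\Gamma$. If $\Gamma^+$ is non-elementary, it contains two hyperbolic elements with no common fixed point, and high powers of them generate a free group of rank $2$.

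Otherwise $\Gamma^+$ has a subgroup $\Gamma'$ of finite index that is trivial or infinite cyclic \cite[\S2.4]{Katok}. Then $\cH/\Gamma'$ is a disc, a punctured disc, or an annulus. On the finite cover $C'\to C$ attached to $\Gamma'$, the period map $C'(\C)\to\cH/\Gamma'$ is thus a bounded holomorphic function. It extends to the compactification of $C'$, so it is constant. This contradicts Proposition~\ref{prop:family}\eqref{item:curve}.
\end{proof}

\section{Covers of Full Level}

In this section, we bound the gonality of a curve from below in terms of its automorphisms. We then apply the bound to the covers of $S$ of full level $\ell^m$. The two counts of matrices that we need are proved in Appendix~\ref{app:count}.

\subsection{Gonality and automorphisms}

For a group $G$, let $G^\sharp$ be the commutator subgroup of the subgroup generated by the $60$th powers in $G$. A surjection $G\to G'$ maps $G^\sharp$ onto $(G')^\sharp$.

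If $G$ is finite and acts faithfully on a complex curve of genus at most $1$, then $G^\sharp=1$. Indeed, a finite subgroup of $\PGL_2(\C)$ is cyclic, dihedral, $A_4$, $S_4$, or $A_5$, and in each case the $60$th powers lie in one cyclic subgroup. In genus $1$, the $60$th power of any automorphism is a translation.

We also recall the Castelnuovo--Severi inequality \cite[Theorem~3.11.3]{Sti}. If a function field $F$ in one variable over $\C$ is the compositum of subfields $F'$ and $F''$ of finite indices $n'$ and $n''$, then the genera satisfy
\begin{equation}\label{eq:CS}
    g(F)\leq n'g(F')+n''g(F'')+(n'-1)(n''-1).
\end{equation}

\begin{lemma}\label{lem:automorphisms}
If a finite group $G$ acts faithfully on a complex curve $Z$, then $\#G^\sharp\leq84\gon(Z)^2$.
\end{lemma}

\begin{proof}
Put $\gamma=\gon(Z)$. Let $\varphi_1,\dots,\varphi_n$ be the $G$-translates of a function of degree $\gamma$, and set
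\[
    F_i=\C(\varphi_1,\dots,\varphi_i),\qquad e_i=\gamma/[\C(Z):F_i].
\]
Every $\varphi_t$ has degree $\gamma$, so $e_i=[F_i:\C(\varphi_t)]$ for all $t\leq i$. We claim that $g(F_i)\leq e_i^2$. This is clear for $i=1$. If it holds for $i$ and $a=[F_{i+1}:F_i]$, then $e_{i+1}=ae_i$, and \eqref{eq:CS} applied to $F_i$ and $\C(\varphi_{i+1})$ gives
\[
    g(F_{i+1})\leq ae_i^2+(a-1)(ae_i-1)\leq ae_i^2+(a-1)ae_i^2=e_{i+1}^2.
\]

The field $F_n$ is stable under $G$. Let $G_0$ be the kernel of the action on $F_n$, so that $\#G_0\leq[\C(Z):F_n]=\gamma/e_n$. If $g(F_n)\geq2$, then Hurwitz's bound gives $\#(G/G_0)\leq84(g(F_n)-1)\leq84e_n^2$. Hence $\#G\leq84\gamma e_n\leq84\gamma^2$. If $g(F_n)\leq1$, then $(G/G_0)^\sharp=1$. Hence $G^\sharp\subset G_0$ and $\#G^\sharp\leq\gamma$.
\end{proof}

\begin{theorem}\label{thm:gonality}
Let $V$ be a lattice of rank $3$ and let $\Gamma\subset\rO(V)$ be a subgroup containing a nonabelian free group. There is a $c>0$ such that, for all $m\geq1$, every complex curve $Z$ with a faithful action of $\Gamma_m$ satisfies $\gon(Z)\geq c\,\ell^{3m/2}$.
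\end{theorem}

\begin{proof}
Let $a,b\in\Gamma$ generate a free group of rank $2$. Then $\Gamma^\sharp$ contains the commutator subgroup of $\langle a^{60},b^{60}\rangle$, which is again a nonabelian free group. Lemma~\ref{lem:automorphisms} and Proposition~\ref{prop:count}\eqref{item:lower} give
\[
    84\gon(Z)^2\geq\#(\Gamma_m)^\sharp=\#(\Gamma^\sharp)_m\geq c_2\,\ell^{3m},
\]
with $c_2>0$ independent of $m$ and $Z$.
\end{proof}

\subsection{Finiteness of the exceptional points}

The following theorem rests on Faltings's work on subvarieties of abelian varieties \cite{Fal}.

\begin{theorem}[Faltings, Frey {\cite[Proposition~2]{Frey}}]\label{thm:frey}
Let $Z$ be a smooth geometrically connected curve over a number field $F$. If $\gon(Z_\C)>2n$, then only finitely many points of $Z(\Qbar)$ have degree at most $n$ over $F$.
\end{theorem}

\begin{definition}[Exceptional points]
Let $E(m,D)$ be the set of $s\in S(\Qbar)$ for which there is a number field $K\supset\Q(s)$, with $[K:\Q]\leq D$, such that $G_K$ fixes an element of order $\ell^m$ in $V_s/\ell^mV_s$.
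\end{definition}

\begin{proposition}\label{prop:finite}
For every $D\geq1$ there is an $m\geq1$ such that $E(m,D)$ is finite.
\end{proposition}

\begin{proof}
The cokernel of the map $L\to\rR^2f_*\mu_{\ell^m}$ induced by $j$ is a locally constant \'etale sheaf on $S$ with stalks $V_s/\ell^mV_s$. Let $Z_m\to S$ be the finite \'etale cover whose fiber over $s$ is the set of ordered bases of this free $\Z/\ell^m$-module.

Let $C$ be a one-dimensional component of $S_\C$, with monodromy group $\Gamma$. The group $\Gamma_m$ acts freely on bases, so each component of $Z_{m,\C}$ over $C$ is a Galois cover with group $\Gamma_m$. There are finitely many $C$. By Lemma~\ref{lem:monodromy} and Theorem~\ref{thm:gonality}, there is a $c>0$, independent of $m$, such that every one-dimensional component of $Z_{m,\C}$ has gonality at least $c\,\ell^{3m/2}$.

Next let $s\in E(m,D)$, with $K$ as in the definition, and let $H$ be the image of $G_K$ in $\rO(V_{s,\Z_\ell})$. By Proposition~\ref{prop:count}\eqref{item:upper} we have $\#H_m\leq c_1\ell^m$. We may take $c_1$ independent of $s$, because the $V_s$ lie in finitely many isometry classes. The points of $Z_m$ above $s$ are defined over an extension of $K$ of degree $\#H_m$. Hence they have degree at most $c_1D\ell^m$ over $\Q$.

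Now fix $m$ so large that
\[
    c\,\ell^{3m/2}>2c_1D\ell^m.
\]
Choose a number field $F$ over which all the geometric components of $Z_m$ are defined. A point of degree at most $c_1D\ell^m$ over $\Q$ has degree at most $c_1D\ell^m$ over $F$. By Theorem~\ref{thm:frey}, each one-dimensional component has finitely many such points. The other components are points, so $E(m,D)$ is contained in the image of a finite set.
\end{proof}

\subsection{Modular curves with Brauer level structure}

The next corollary is not needed for Theorem~\ref{thm:main}. Let $\Pi$ be a lattice of signature $(2,1)$, with period domain $\cD(\Pi)$. Let $\widetilde{\rO}(\Pi)$ be the group of isometries acting trivially on $\Pi^\vee/\Pi$, and let $\widetilde{\rO}_w(\Pi)$ be the stabilizer in it of $w\in\Hom(\Pi,\Z/\ell^m)$. The curves $\cD(\Pi)/\widetilde{\rO}_w(\Pi)$ are the ones studied in \cite[\S6]{BBV}.

\begin{corollary}\label{cor:modular}
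There is a $c'=c'(\Pi,\ell)>0$ such that, for all $m\geq1$ and all $w$ of order $\ell^m$, every component of $\cD(\Pi)/\widetilde{\rO}_w(\Pi)$ has gonality at least $c'\ell^{m/2}$.
\end{corollary}

\begin{proof}
Let $V$ be $\Pi^\vee$, rescaled to be integral, so that $w\in V/\ell^mV$. Let $\Gamma$ be the intersection of $\widetilde{\rO}(\Pi)$ with the identity component $\PSL_2(\R)$ of $\rO(\Pi_\R)$. It has index at most $4$ in $\widetilde{\rO}(\Pi)$. It is an arithmetic Fuchsian group, so it contains a nonabelian free group. The quotient $Z$ of either half of $\cD(\Pi)$ by the kernel of $\Gamma\to\Gamma_m$ is a complex curve with a faithful action of $\Gamma_m$. Thus $\gon(Z)\geq c\,\ell^{3m/2}$. By Proposition~\ref{prop:count}\eqref{item:upper}, the map from $Z$ to the corresponding component $Y$ of $\cD(\Pi)/\widetilde{\rO}_w(\Pi)$ has degree at most $4c_1\ell^m$. Hence $\gon(Y)\geq\gon(Z)/(4c_1\ell^m)$.
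\end{proof}

\section{Application to Brauer Groups}

We now deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:finite}.

\subsection{Preliminaries}

Let $s\in S(\Qbar)$ and $n\geq1$. The Kummer sequence identifies $\Br(\cX_{s,\Qbar})[\ell^n]$ with the quotient of $\rH^2(\cX_{s,\Qbar},\mu_{\ell^n})$ by its subgroup $\Pic(\cX_{s,\Qbar})\otimes\Z/\ell^n$. Dividing both of these groups by the image of $L$ gives an exact sequence of $G_{\Q(s)}$-modules
\begin{equation}\label{eq:kummer}
    0\to\bigl(\Pic(\cX_{s,\Qbar})/j(L)\bigr)\otimes\Z/\ell^n\to V_s/\ell^nV_s\to\Br(\cX_{s,\Qbar})[\ell^n]\to0.
\end{equation}

We also use the finiteness theorem for a single surface. Only its $\ell$-primary part is needed, and this is a form of the Tate conjecture for divisors on K3 surfaces.

\begin{theorem}[Skorobogatov--Zarhin {\cite[Theorem~1.2]{SZ}}]\label{thm:SZ}
If $Y$ is a K3 surface over a number field $F$, then $\Br(\overline{Y})^{G_F}$ is finite.
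\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

Put $D=Nd$, with $N$ as in Proposition~\ref{prop:family}. By Proposition~\ref{prop:finite} we can fix $m$ such that $E:=E(m,D)$ is finite. These choices depend only on $d$, $\ell$, and $L$.

Let $X$ be an admissible surface over a field $k$ of degree at most $d$. Take $K$ and $s\in S(K)$ as in Proposition~\ref{prop:family}\eqref{item:points}, so that $[K:\Q]\leq D$, and identify $X_K$ with $\cX_{s,K}$. We have
\[
    \Br(X)/\Br_1(X)\hookrightarrow\Br(\Xbar)^{G_k}\subset\Br(\Xbar)^{G_K},
\]
so it suffices to bound the order of $A:=\Br(\Xbar)^{G_K}\{\ell^\infty\}$.

Suppose first that $s\notin E$, and take $n=m$ in \eqref{eq:kummer}. The middle term has no $G_K$-invariant element of order $\ell^m$. The left term is a free $\Z/\ell^m$-module, since $j$ is primitive, and $G_K$ acts trivially on it. It must therefore vanish. Hence $\Br(\Xbar)[\ell^m]\simeq V_s/\ell^mV_s$, and $A$ has no element of order $\ell^m$. So $A$ is killed by $\ell^{m-1}$, and $\#A\leq\ell^{3(m-1)}$.

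Suppose now that $s\in E$. Let $G$ be the image of $G_{\Q(s)}$ in $\rO(V_{s,\Z_\ell})$. By \eqref{eq:kummer}, the action of $G_{\Q(s)}$ on $\Br(\cX_{s,\Qbar})\{\ell^\infty\}$ factors through $G$. The group $G$ is a compact $\ell$-adic Lie group, so it is topologically finitely generated and has finitely many open subgroups of index at most $D$. Their intersection is open. It is thus the image of $G_{F_s}$ for a finite extension $F_s/\Q(s)$ that depends only on $s$, $\ell$, and $D$. The image of $G_K$ is one of these subgroups, so
\[
    A\subset\Br(\cX_{s,\Qbar})^{G_{F_s}}.
\]
By Theorem~\ref{thm:SZ} the group on the right has finite order $B_s$. Any $B$ larger than $\ell^{3(m-1)}$ and the finitely many numbers $B_s$, for $s\in E$, has the required property.
\qed

\begin{remark}
Surfaces of Picard rank $20$ need no separate treatment. For them the left term of \eqref{eq:kummer} is nonzero, so the point $s$ automatically lies in $E$.
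\end{remark}

\begin{remark}
The argument depends on the inequality $\dim\rO_{r-1}<\frac12\dim\rO_r$ for $r=3$, which fails for $r\geq4$. It therefore does not recover the theorem of Cadoret and Charles for one-parameter families of smaller Picard rank.
\end{remark}

\appendix

\section{Counting Isometries Modulo Prime Powers}\label{app:count}

In this appendix, we prove the two counts used above. They reflect the facts that an orthogonal group in three variables has dimension $3$ and that the stabilizer of a nonzero vector has dimension $1$. The prime $\ell=2$ is allowed.

\begin{proposition}\label{prop:count}
Let $V$ be a lattice of rank $3$ and let $H$ be a subgroup of $\rO(V_{\Z_\ell})$.
\begin{enumerate}
    \item\label{item:upper} If $m\geq1$ and $H$ fixes an element of order $\ell^m$ in $V/\ell^mV$, then $\#H_m\leq c_1\ell^m$, where $c_1=\ell^{18}|\disc V|^3$.
    \item\label{item:lower} If $H$ contains a nonabelian free group, then there is a $c_2=c_2(H)>0$ such that $\#H_m\geq c_2\ell^{3m}$ for all $m\geq1$.
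\end{enumerate}
\end{proposition}

\begin{proof}
Choose a basis of $V$, with Gram matrix $Q$. Let $M$ be the ring of $3\times3$ matrices over $\Z_\ell$, and put
\[
    \mathfrak{g}=\{A\in M\mid QA\text{ is skew-symmetric}\},\qquad \rO^{(r)}=\rO(V_{\Z_\ell})\cap(1+\ell^rM).
\]
The submodule $\mathfrak{g}\subset M$ is saturated of rank $3$. For $r\geq2$, the series $\exp$ and $\log$ are inverse bijections between $\ell^rM$ and $1+\ell^rM$, and both preserve congruences modulo every power of $\ell$. For $g=\exp A$, the equation $Q^{-1}g^tQ=g^{-1}$ is equivalent to $Q^{-1}A^tQ=-A$. So these bijections identify $\ell^r\mathfrak{g}$ with $\rO^{(r)}$.

\smallskip
\noindent\eqref{item:upper}: Lift the fixed element to $v\in\Z_\ell^3$. One coordinate of $v$ is a unit. Let $g\in H\cap\rO^{(2)}$ and $A=\log g$. Then
\[
    A=\Bigl(\sum_{i\geq1}\frac{(1-g)^{i-1}}{i}\Bigr)(g-1),
\]
and the first factor lies in $M$, so $Av\equiv0\pmod{\ell^m}$. The skew-symmetric matrix $QA$ acts as the cross product $x\mapsto b\times x$ for some $b\in\Z_\ell^3$. Thus $b\times v\equiv0\pmod{\ell^m}$. As $v$ has a unit coordinate, $b$ is congruent to a multiple of $v$.

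It follows that $QA$ takes at most $\ell^m$ values modulo $\ell^m$ as $g$ varies. The kernel of $Q$ on $(\Z/\ell^m)^3$ has at most $|\det Q|$ elements. So $A$, and with it $g$, takes at most $|\det Q|^3\ell^m$ values modulo $\ell^m$. Finally, the index of $H\cap\rO^{(2)}$ in $H$ is at most $\#\GL_3(\Z/\ell^2)\leq\ell^{18}$.

\smallskip
\noindent\eqref{item:lower}: We use two standard facts: a closed subgroup of an $\ell$-adic Lie group is a Lie subgroup, and an $\ell$-adic Lie group with solvable Lie algebra has a solvable open subgroup \cite[Chapter~III, \S\S8--9]{Bou}. Every Lie algebra of dimension at most $2$ is solvable. If the closure $\overline{H}$ had dimension at most $2$, then, being compact, it would have a solvable subgroup of finite index. This is impossible for a group containing a nonabelian free group.

Hence $\overline{H}$ is open in the $3$-dimensional group $\rO(V_{\Z_\ell})$, and it contains $\rO^{(r)}$ for some $r\geq2$. For $m\geq r$ we obtain
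\[
    \#H_m=\#\overline{H}_m\geq\#(\ell^r\mathfrak{g}/\ell^m\mathfrak{g})=\ell^{3(m-r)}.
\]
The bound $\#H_m\geq\ell^{3(m-r)}$ is trivial for $m<r$, so we may take $c_2=\ell^{-3r}$.
\end{proof}

\end{document}
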